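\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\large\bf RIGOROUS DECIMATION ANALYSIS OF THE DIMENSIONAL CROSSOVER IN A CONFINED, INTERACTING BOSE GAS}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Renormalization group treatments of a Bose gas confined by periodic boundary conditions rely on truncations of unknown accuracy. We replace them by a decimation inequality which holds for the lattice gas with contact repulsion at every coupling, temperature and density. After explaining the method for the ideal gas, we prove three results for a slab of thickness $L$. Its inverse correlation length differs from that of the bulk by at most $C\ln L/L$, uniformly across the phase transition. Its density and second order coherence factor differ from their bulk values by at most a power of $L$ times $e^{-L/\xi}$, where $\xi$ is the exact bulk correlation length. Both are real analytic wherever the correlation length of the slab is finite.
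\end{abstract}

\section{Introduction}

Ultracold Bose gases can be confined to layers of adjustable thickness. This raises the questions of how thick a layer must be to behave like the bulk, and where its thermodynamic functions can be singular. Both are hardest near the phase transition, where perturbation theory fails.

Alber and Metikas \cite{AM,Alber} modelled the confinement by a periodic boundary condition in one direction. Extending the work of Bijlsma and Stoof \cite{BS}, they derived flow equations in the random phase approximation. They found that the signature of the transition in the second order coherence factor $g^{(2)}$ is washed out in a thin slab. The crossover has since been studied with the functional renormalization group \cite{LBW} and by simulations of the Bose--Hubbard model \cite{DV}. Finite-size scaling \cite{FB} predicts that it is governed by the ratio of the thickness to the bulk correlation length. None of these approaches comes with an error bound.

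Rigorous clustering and analyticity results for the Bose--Hubbard model have required a small parameter, such as the inverse temperature or the hopping \cite{Ueltschi,TKG}. For classical ferromagnets the inequalities of Simon and Lieb \cite{Simon,Lieb} remove this restriction. Analyticity throughout the disordered phase is known for the Ising model \cite{Ott} and the XY model \cite{DL}. The work closest to ours is that of Heeney, Lis, Ryan and Ueltschi \cite{HLRU}. They prove a Simon--Lieb inequality for hard-core bosons by switching paths in a dimer representation. They deduce that the regime of exponential decay is open, that the limiting state in it is unique, and that the pressure is differentiable there.

We use the same switching idea for the gas with finite repulsion. Two obstacles then remain. The occupation numbers are unbounded, and correlations are not known to increase with the volume, as they do for ferromagnets. We overcome the second by comparing different geometries directly and by proving a reverse inequality for joined world lines. With $\xi_L$ and $\xi_\infty$ the correlation lengths of slab and bulk, the outcome is
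\[
\Big|\frac1{\xi_L}-\frac1{\xi_\infty}\Big|\le C\,\frac{\ln L}{L},\qquad
|g^{(2)}_L-g^{(2)}_\infty|\le C L^{c_D}e^{-L/\xi_\infty},
\]
together with the analyticity of $g^{(2)}_L$ wherever $\xi_L<\infty$. No small parameter and no scaling hypothesis is needed.

Section 2 sets up the model and illustrates the decimation for the ideal gas. In section 3 we derive the inequalities which replace it in the presence of interactions, and apply them to the correlation length, to $g^{(2)}$, and to the question of singularities.

\section{Decimation and the Ideal Bose Gas}

We implement the ultraviolet cutoff by a lattice and measure energies in units of $k_BT$. With $n_x=a_x^\dagger a_x$, the grand-canonical Hamiltonian is
\begin{equation}
H=-\sum_{x\ne y}t_{xy}a_y^\dagger a_x-\sum_x\mu_xn_x+\frac U2\sum_xn_x(n_x-1),\qquad Z=\Tr e^{-H}.
\end{equation}
The homogeneous gas has $\mu_x=\mu$ and $t_{xy}=J>0$ for nearest neighbours. It is the discretization of the action of \cite{AM}. For lattice spacing $d$, boson mass $m_B$ and interaction strength $g_0$, one has $J=\beta\hbar^2/(2m_Bd^2)$ and $U=\beta g_0/d^D$.

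For space-time points $X=(x,\sigma)$ and $Y=(y,\tau)$, with times on a circle of length one, we define
\begin{equation}
G(X,Y)=\av{{\cal T}a_y(\tau)a_x^\dagger(\sigma)},\qquad g(x,y)=\int_0^1G(X,Y)\,d\tau .
\end{equation}
Since $H$ is real, both are symmetric under exchange of $x$ and $y$. More generally, $G(P)$ is the time-ordered average of a collection $P$ of creation and annihilation operators, normally ordered at equal times. It vanishes unless the two kinds are equal in number.

Let $D\ge2$ and $L\ge10$. The slab is obtained from the tori $\Lambda=\mathbb Z_N^{D-1}\times\mathbb Z_L$, and the bulk, labelled $L=\infty$, from $\Lambda=\mathbb Z_N^D$. A subscript $L$ denotes the limit $N\to\infty$ along any subsequence on which the averages converge. We study
\begin{equation}
m_L=\frac1{\xi_L}=-\limsup_{\ell\to\infty}\frac{\ln g_L(0,\ell e_1)}{\ell},\qquad
n_L=\av{n_0}_L,\qquad g^{(2)}_L=\frac{\av{n_0(n_0-1)}_L}{n_L^2}.
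\end{equation}

For $U=0$ and $\mu<-2DJ$, the matrix $g$ is the inverse of the one-particle Hamiltonian. Two systems with hopping matrices $t$ and $t'$ therefore satisfy
\begin{equation}
g'=g+g\,(t'-t)\,g'. \label{ideal}
\end{equation}
Let $B$ be a block of sites around the origin and $g_B$ the Green function of the isolated block. Let $\partial B$ be the set of bonds $(u,u')$ with $u\in B$ and $u'\notin B$. Cutting these bonds gives $g(0,x)=J\sum_{\partial B}g_B(0,u)g(u',x)$ for $x\notin B$. The interior of the block has been eliminated, as in a Kadanoff transformation. The total weight of the new, long step is
\begin{equation}
\varphi(B)=J\sum_{(u,u')\in\partial B}g_B(0,u).
\end{equation}
We write $|x|$ for the maximum norm, $B_r$ for the cube $|x|\le r$, and $\varphi_r=\varphi(B_r)$. The number $\varphi_r$ is a running coupling which makes no reference to the confinement.

For the ideal gas the method of images solves the crossover. It gives $m_L=m_\infty$ and $n_L-n_\infty=e^{-m_\infty L+o(L)}$, while Wick's theorem gives $g^{(2)}=2$. With interactions, images, Wick's theorem and Eq.(\ref{ideal}) all fail. We shall see that the last two survive as inequalities.

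\section{The Interacting Bose Gas}

From now on $(J,U,\mu)$ ranges over a compact set with $J,U>0$, which may contain critical and superfluid states. Unless stated otherwise, the positive constants $C$ and $c$ depend only on this set and on $D$. The exponent $c_D$ depends only on $D$. All three may change from line to line.

We first bound the density, for all finite systems with symmetric $t_{xy}\ge0$, $\sum_yt_{xy}\le2DJ$ and $\mu_x\le\mu+1$. Let $\av{n_x}$ take its largest value $\bar n$ at $x$. Let $Z'$ be the partition function with the bonds at $x$ removed, and $Z''$ the one in which $U$ is also halved at $x$. The Peierls--Bogoliubov inequality gives $Z\ge Z'$ and
\[
\frac U4\av{n_x(n_x-1)}-\sum_yt_{xy}\av{a_x^\dagger a_y+a_y^\dagger a_x}\le\ln\frac{Z''}{Z}\le\ln\frac{Z''}{Z'}\le C,
\]
since the last ratio involves one site only. Hence $U(\bar n^2-\bar n)/4\le4DJ\bar n+C$. For $x=y$ the function $G$ is convex in the time difference, with limits $\av{n_x}+1$ and $\av{n_x}$. The Cauchy--Schwarz inequality covers $x\neq y$. Thus
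\begin{equation}
\av{n_x}\le C,\qquad G(X,Y)\le C. \label{apriori}
\end{equation}

\subsection{Decimation approach}

\subsubsection*{World lines as matchings}

Divide the time circle into $M$ slices of width $\epsilon=1/M$, and give each site $\kappa=\lceil M/U\rceil$ slots in each slice. A particle moves from a slot at $x$ to a slot at $y$ in the next slice with weight $W_{xy}/\kappa$. Here $W_{xx}=e^{\epsilon\mu_x}$, and $W_{xy}=\epsilon t_{xy}$ for $x\ne y$. No slot may hold two particles. This exclusion will reproduce the repulsion.

Represent each slot by an entrance vertex and an exit vertex, joined by an edge of weight one. Represent each move by an edge from an exit to an entrance. A configuration of closed world lines is then a perfect matching of a bipartite graph, in which empty slots use their own edge. An uncovered entrance creates a particle, and an uncovered exit annihilates one.

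Let $Z_M(P)$ be the total weight of the matchings whose set of uncovered vertices is $P$. If these vertices belong to distinct slots, then
\begin{equation}
Z_M(P)=\kappa^{-|P|/2}\,\Tr\prod_{\rm slices}\Big[\Gamma(W)\prod_x(a_x^\dagger)^i\,\Pi_{i+j}(n_x)\,a_x^j\Big]. \label{trotter}
\end{equation}
Here $\Gamma(W)$ applies $W$ to each particle, and $i,j$ count the creations and annihilations at the given site and slice. The factor
\[
\Pi_l(n)=\prod_{s=0}^{n-1}\max\Big(0,1-\frac{l+s}{\kappa}\Big)
\]
is the probability that $n$ particles choose distinct slots and avoid $l$ prescribed ones.

Each sector with fixed particle number ${\cal N}$ is finite dimensional. In it, $\Gamma(W)\prod_x\Pi_0(n_x)=1-\epsilon H+O(\epsilon^2)$ and $\Pi_l\to1$. Since $\Pi_l(n)\le e^{-n(n-1)/2\kappa}$, the sectors are dominated by $\exp(C{\cal N}-c{\cal N}^2)$, with constants depending on the finite system and on $|P|$. The Lie product formula and dominated convergence give
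\begin{equation}
\kappa^{|P|/2}Z_M(P)/Z_M(\emptyset)-G(P)\to0\qquad(M\to\infty), \label{limit}
\end{equation}
uniformly in the times. In particular $G(P)\ge0$. Removing both vertices of one slot merely forces it to be empty, which costs a factor of at most one. In the sums below, such coincidences tie two times together and contribute $O(\epsilon)$.

\subsubsection*{Kadanoff transformation}

The union of two matchings with disjoint uncovered sets consists of alternating cycles and of alternating paths which end at the uncovered vertices. To \emph{switch} a path is to exchange the two matchings along it. This preserves the product of the weights.

Consider two systems on the same sites which differ only in their hopping. Split each edge into a common edge, carrying the smaller of its two weights, and an excess edge which belongs to one system only. Superpose a perfect matching $\omega$ of the first system and a matching $\omega'$ of the second which leaves the entrance $X$ and the exit $Y$ uncovered. Follow the alternating path from $X$ to $Y$.

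If the path has no excess edge, switch it. This maps such pairs injectively into those counted by $Z_M(X,Y)Z'_M(\emptyset)$.

Otherwise let $e$ be its first excess edge, with exit $V$ and entrance $V'$. Switch the part of the path before $e$, and delete $e$. Whether $e$ belonged to $\omega$ or to $\omega'$, the first matching now misses $X,V$ and the second misses $V',Y$. Given $e$, the operation can be undone, because the switched part is the alternating path from $X$ in the new pair. Hence
\[
Z_M(\emptyset)Z'_M(X,Y)\le Z_M(X,Y)Z'_M(\emptyset)+\sum_ew_e\,Z_M(X,V)Z'_M(V',Y),
\]
where $w_e$ is the excess weight. A bond $(v,v')$ has $\kappa^2$ such edges per slice, each of weight $\epsilon|t_{vv'}-t'_{vv'}|/\kappa$. By Eq.(\ref{limit}) we obtain the counterpart of Eq.(\ref{ideal}),
\begin{equation}
G'(X,Y)\le G(X,Y)+\sum_{v,v'}|t_{vv'}-t'_{vv'}|\int_0^1ds\;G(X,(v,s))\,G'((v',s),Y). \label{res}
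\end{equation}
Integration over the time of $Y$ gives the matrix inequality $g'\le g+g\,|t-t'|\,g'$, where the modulus is taken entry by entry.

Take for the first system the second one with $\partial B$ cut. For $y\notin B$ we get a Simon--Lieb inequality,
\begin{equation}
G((0,0),Y)\le\varphi(B)\sup_{(u,u')\in\partial B,\;s}G((u',s),Y). \label{SL}
\end{equation}
On a torus whose periods are at least $2r+2$ it can be iterated with translates of $B_r$. With Eq.(\ref{apriori}) this yields
\begin{equation}
G((0,0),Y)\le C\varphi_r^{\lfloor|y|/(r+1)\rfloor}. \label{decay}
\end{equation}
Interchanging the two systems gives instead, for $y\in B$,
\begin{equation}
g_B(0,y)\le g(0,y)+J\sum_{\partial B}g(0,u')\,g_B(u,y). \label{converse}
\end{equation}

\subsubsection*{Approximate factorization}

We next compare $Z_M(P\cup Q)Z_M(\emptyset)$ with $Z_M(P)Z_M(Q)$ in a single system. The configurations in which no path links $P$ to $Q$ have the same total weight in both products, as one sees by switching all paths that end in $Q$. The remaining configurations are bounded by switching one linking path. In the limit we find
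\begin{align}
G(P\cup Q)-G(P)G(Q)&\le\sum_{p\in P,\,q\in Q}G(\{p,q\})\,G(P\cup Q\setminus\{p,q\}), \label{up}\\
G(P)G(Q)-G(P\cup Q)&\le\sum_{p\in P,\,q\in Q}G(P^{p\to q})\,G(Q^{q\to p}), \label{down}
\end{align}
where $P^{p\to q}$ is $P$ with $p$ replaced by $q$.

For $|P|=1$, Eq.(\ref{up}) shows by induction that every correlation function is at most its Wick sum, formed with the exact $G$. Inserting this bound into both right-hand sides gives
\begin{equation}
|G(P\cup Q)-G(P)G(Q)|\le|P||Q|\,{\sum}'\prod G. \label{cluster}
\end{equation}
The primed sum runs over those Wick pairings of $P\cup Q$ in which some pair links $P$ to $Q$.

\subsubsection*{Joining world lines}

We also need a lower bound on correlations. Apply Eq.(\ref{down}) with $P=\{a_x^\dagger(0),a_y(s)\}$ and $Q=\{a_y^\dagger(s),a_z(\tau)\}$, and integrate over $s$ and $\tau$. The four-point function contains $\int n_y(s)\,ds$, so that
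\[
g(x,y)g(y,z)\le Z^{-1}\partial_{\mu_y}[Zg(x,z)]+2\av{n_y}\,g(x,z).
\]
The logarithm of $Zg(x,z)$ is convex in $\mu_y$, because its approximants are polynomials in $e^{\epsilon\mu_y}$ with non-negative coefficients. Its derivative is therefore at most its increment from $\mu_y=\mu$ to $\mu+1$. By Eq.(\ref{apriori}), this changes $\ln Z$ by at most $C$ and leaves $g$ below $C$. We conclude that
\begin{equation}
g(x,y)\,g(y,z)\le g(x,z)\ln\frac{C_0}{g(x,z)}. \label{join}
\end{equation}
We choose the constant $C_0\ge1$ so large that $g\le C_0/e$. Eq.(\ref{join}) takes over the role which the Griffiths inequality plays for ferromagnets.

\subsection{The Correlation Length across the Transition}

Eq.(\ref{decay}) bounds $m_L$ from below in terms of $\varphi_r$. For the opposite bound we must show that the asymptotic rate $m_L$ already governs the decay at distances smaller than $L$, in every direction. In the following, $m$ is any finite number with $0\le m\le m_L$.

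\subsubsection*{Unconfined directions}

Put $F(x)=\ln[C_0/g_L(0,x)]\ge1$. Translation and reflection symmetry give $g_L(x,2x_je_j)=g_L(0,x)$. Hence $F'=F(2x_je_j)$ satisfies $F'-\ln F'\le2F(x)$ by Eq.(\ref{join}). This implies first $F'\le4F(x)$ and then $F'\le2F(x)+\ln4F(x)$. Because $2\ln4<3$, the function $\Psi=F+\ln F+3$ obeys
\[
\Psi(2x_je_j)\le2\Psi(x).
\]
If direction $j$ is unconfined, we can double indefinitely and obtain $\Psi(x)\ge m|x_j|$. Solving for $F$ gives
\begin{equation}
g_L(0,x)\le C(1+m|x_j|)\,e^{-m|x_j|}. \label{free}
\end{equation}
The prefactor $C$ stays bounded at the critical point.

\subsubsection*{The confined direction}

Let $\tilde\Lambda$ be the torus $\Lambda$ with directions $1$ and $D$ interchanged, and let $2\ell+2\le L$. Both tori contain $B=B_\ell$. On the disjoint union of $B$, $\Lambda\setminus B$ and $\tilde\Lambda\setminus B$, we may attach $B$ to either exterior. Applying Eq.(\ref{res}) to these two systems, with $y=\ell e_D$, gives
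\[
g(0,y)\le\tilde g(0,y)+J\sum_{\partial B}\big[\tilde g(0,u)g(u',y)+\tilde g(0,u')g(u,y)\big].
\]
Now let $N\to\infty$. Every direction except the first is unconfined for $\tilde g$. Thus Eq.(\ref{free}) applies to $\tilde g(0,y)$, and to the factor $\tilde g$ for all bonds not parallel to $e_1$. For bonds parallel to $e_1$ it applies to the factor $g$, since $|u_1-y_1|=\ell$. Each term has one small factor, and so
\[
g_L(0,\ell e_D)\le C\ell^{D-1}(1+m\ell)\,e^{-m\ell}.
\]
For general $x$ we use Eq.(\ref{join}) with the points $0$, $x$ and $2x_De_D$. If $x_D\ne0$ and $4|x_D|+2\le L$, it gives
\begin{equation}
g_L(0,x)\le C\,[(1+m)|x_D|]^{c_D}e^{-m|x_D|}. \label{conf}
\end{equation}

\subsubsection*{Comparison of slab and bulk}

By Eq.(\ref{converse}), $\varphi_r$ is at most $Cr^{2D-2}$ times the maximum of $g_L(0,x)$ over $r\le|x|\le r+1$. Eqs.(\ref{free}) and (\ref{conf}) then give
\begin{equation}
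\varphi_r\le C\,[(1+m)r]^{c_D}e^{-mr}\qquad(4r+6\le L\le\infty). \label{phi}
\end{equation}
Since $\varphi_1$ is positive and continuous in the parameters, the case $r=1$ shows that $m_L\le C$. We may therefore take $m=m_L$. With $y_r=\max(0,-\ln\varphi_r)$, Eqs.(\ref{decay}) and (\ref{phi}) read
\begin{equation}
\frac{y_r}{r+1}\le m_L\le\frac{y_r+C\ln(r+1)}{r}\qquad(4r+6\le L\le\infty). \label{window}
\end{equation}
This interval has length at most $C\ln(r+1)/r$ and does not depend on $L$. Choosing $r=\lfloor(L-6)/4\rfloor$, we arrive at the main result.

\medskip\noindent
\emph{For every compact set of parameters with $J,U>0$ there is a constant $C$ such that, for all $L\ge10$,}
\begin{equation}
\Big|\frac1{\xi_L}-\frac1{\xi_\infty}\Big|\le C\,\frac{\ln L}{L}. \label{main}
\end{equation}

Eq.(\ref{window}) also exhibits $m_\infty$ as a uniform limit of the continuous functions $y_r/r$. The same holds for $m_L$ at fixed $L$, with constants depending on $L$. For this one replaces the cubes by blocks which span the slab, and needs only Eqs.(\ref{SL}), (\ref{converse}) and (\ref{free}). Thus $m_L$ is continuous and independent of the subsequence chosen. In particular, $\xi_L$ diverges at the boundary of the normal phase $\{m_L>0\}$.

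Wherever the bulk is critical or superfluid, Eq.(\ref{main}) gives $\xi_L\ge L/(C\ln L)$. Conversely, the slab is normal whenever $\xi_\infty<L/(C\ln L)$. If the bulk obeys $\xi_\infty\le\xi_0\vartheta^{-\nu}$ at reduced temperature $\vartheta>0$, the slab is therefore normal for $\vartheta>C'(\ln L/L)^{1/\nu}$. Finite-size scaling predicts $\xi_L\propto L$ at the bulk critical point \cite{FB}, so we expect Eq.(\ref{main}) to be optimal up to the logarithm.

\subsection{Non-Universal Properties}

Let $O$ be $a_0^\dagger a_0$ or $a_0^{\dagger2}a_0^2$, on a torus whose periods are at least $2R+2$. Multiply the hopping across $\partial B_R$ by $s\in[0,1]$. The derivative of $\av O_s$ is a sum, over these bonds, of time-integrated truncated correlations between $O$ and a hopping term.

We estimate them by Eq.(\ref{cluster}). Both $O$ and the hopping term conserve particle number, so each pairing which links them contains \emph{two} propagators between the origin and the bond. By Eq.(\ref{SL}) for $B_{R-1}$, each of these is at most $C\varphi_{R-1}$, for every $s$. Integration over $s$ and Eq.(\ref{phi}) for the bulk give
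\begin{equation}
|\av O_\Lambda-\av O_{B_R}|\le CR^{D-1}\varphi_{R-1}^2\le CR^{c_D}e^{-2m_\infty R}. \label{local}
\end{equation}
We apply this to both slab and bulk, with $R=\lfloor L/2\rfloor-1$.

To pass to $g^{(2)}$ we need $n_L\ge c$. The reduced pressure $f=|\Lambda|^{-1}\ln Z$ is convex in $\mu$ and lies between $\ln z(\mu)$ and $\ln z(\mu+2DJ)$, where $z>1$ is the single-site partition function. Taking a chord from a sufficiently negative chemical potential gives $n_L\ge c$. We thus obtain the second result.

\medskip\noindent
\emph{Uniformly on compact sets of parameters, and for all $L\ge10$,}
\begin{equation}
|n_L-n_\infty|+|g^{(2)}_L-g^{(2)}_\infty|\le CL^{c_D}e^{-L/\xi_\infty}. \label{second}
\end{equation}

The exponent is the one found for the ideal gas in section 2, but with the exact interacting correlation length. At any coupling, confinement is invisible in $g^{(2)}$ once $L$ exceeds a large multiple of $\xi_\infty\ln L$.

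\subsection{Absence of Singularities in the Normal Phase}

Fix $L\le\infty$ and a point $\theta_0=(J,U,\mu)$ with $m_L>0$. In this subsection constants may depend on both. By section 3.2, some block has $\varphi(B)<1$, and this persists near $\theta_0$. Eq.(\ref{SL}) then gives
\begin{equation}
G(X,Y)\le Ce^{-c|x-y|} \label{unif}
\end{equation}
for all large $N$ and all real parameters $\theta$ near $\theta_0$. To deduce analyticity we introduce a source $h$ and continue from large $h$ to $h=0$, following an idea of Lebowitz and Penrose \cite{LP,FR}.

\subsubsection*{Location of the zeros}

For $A\subset\Lambda$ let $Z_A(h)=\Tr\exp[-H+h\sum_{x\in A}(a_x+a_x^\dagger)]$. By Eq.(\ref{limit}), its Taylor coefficients are limits of those of the matching sum in which uncovered vertices over $A$ are allowed, with weight $\epsilon h/\sqrt\kappa$.

The Heilmann--Lieb theorem \cite{HL} states that a matching sum with non-negative edge weights does not vanish if all vertex weights have positive real part. By Hurwitz's theorem we may set the weights outside $A$ to zero. Our polynomials are even in $h$, so their zeros are imaginary. The Laguerre--P\'olya theorem on limits of such polynomials gives
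\begin{equation}
Z_A(h)=Z\,e^{\sigma h^2}\prod_j(1+\lambda_jh^2),\qquad\sigma,\lambda_j\ge0. \label{LY}
\end{equation}
Let $\lambda(A)$ be the largest $\lambda_j$. Define $S_1(A)=\sigma+\sum_j\lambda_j$, and $S_k(A)=\sum_j\lambda_j^k$ for $k\ge2$. Then
\begin{equation}
S_1(A)=\sum_{x,y\in A}g(x,y)\le C|A|,\qquad\lambda(A)^k\le S_k(A)\le C|A|\,\lambda(A)^{k-1}. \label{power}
\end{equation}
We show that $\lambda(\Lambda)$ is bounded independently of $N$.

Up to the factor $\pm k/(2k)!$, the number $S_k(A)$ is the sum over $x_1,\dots,x_{2k}\in A$ of the joint cumulant of the variables $\int(a_{x_i}+a_{x_i}^\dagger)\,d\tau$. If these sites have diameter greater than $\rho$, they split into two groups at distance at least $\rho/2k$. By Eqs.(\ref{cluster}) and (\ref{unif}), all moments factorize over the two groups up to an error
\begin{equation}
(Ck)^{Ck}e^{-c\rho/k}. \label{cum}
\end{equation}
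The cumulant would vanish for exact factorization. It is a sum over at most $(2k)^{2k}$ partitions, with coefficients at most $(2k)!$, so it also obeys a bound of the form (\ref{cum}).

Call $A$ a box if it is a product of arcs, each either a full circle of the torus or at most half of one. Consider an arc with more than $4\rho$ sites and a subset of diameter at most $\rho$. The windows of $\rho+1$ consecutive sites in the arc which contain the subset form a consecutive run. They therefore outnumber by one the intersections of neighbouring windows which contain it.

Now let $A$ have sides at most $r$, and multiply these identities over all sides longer than $4\rho$. We obtain at most $(2r)^D$ boxes $A'\subset A$, with sides at most $4\rho$, such that
\[
S_k(A)=\sum_{A'}\pm S_k(A')+{\cal R}.
\]
Only sets of sites with diameter greater than $\rho$ contribute to ${\cal R}$. Choose $\rho=\lfloor\sqrt r/4\rfloor$ and $k=\lceil\ln^2r\rceil$. Then, for $r$ larger than some $r_0$,
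\[
|{\cal R}|\le2(2r)^Dr^{2kD}(Ck)^{Ck}e^{-c\rho/k}\le1.
\]
Let $\lambda_*(r)$ be the maximum of $1$ and of $\lambda(A)$ over boxes with sides at most $r$. Eq.(\ref{power}) gives $\lambda_*(r)^k\le Cr^{2D}\lambda_*(\sqrt r)^k$, and hence
\begin{equation}
\lambda_*(r)\le e^{C/\ln r}\,\lambda_*(\sqrt r).
\end{equation}
Under iteration the exponents form a geometric series, with sum at most $2C/\ln r_0$. Since $\lambda_*(r_0)\le Cr_0^D$ by Eq.(\ref{power}), we find $\lambda(\Lambda)\le C$.

Consequently, for real $\theta$ near $\theta_0$, the function $f_N(\theta,h)=|\Lambda|^{-1}\ln Z_\Lambda(h)$ is analytic in $h$ on a fixed domain $\Omega$. This domain is the complex plane without two imaginary half-lines which avoid the origin. By Eqs.(\ref{LY}) and (\ref{power}), $f_N$ is bounded on compact subsets of $\Omega$, uniformly in $N$ and $\theta$.

\subsubsection*{Large source}

At large $h$ we use an expansion for relatively bounded perturbations, as in \cite{Yarotsky}. For large $\alpha$ put $b_x=a_x-\alpha$, $\omega=U\alpha^2-\mu-U/2$ and $h_0=(\omega-2DJ)\alpha$. Up to a constant, the Hamiltonian with source $h_0$ is $\sum_xK_x+\sum_eV_e$, where
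\[
K=\frac U2(n-\alpha^2)^2+\omega b^\dagger b-E_0,\qquad V_e=-J(b_x^\dagger b_y+b_y^\dagger b_x)
\]
for the bond $e=\{x,y\}$. The number $E_0$ makes the lowest eigenvalue of $K$ zero.

As $\alpha\to\infty$, the operator $(K+E_0)/\alpha^2$ converges to the harmonic oscillator $\frac U2(b+b^\dagger)^2+Ub^\dagger b$ on finite combinations of $b$-number states, which form a core. It stays above $\frac U2b^\dagger b$, which has compact resolvent, so the resolvents converge in norm. Hence $K$ has a simple ground state with $\av b_0\to0$ and a gap of at least $c\alpha^2$. Moreover $b^\dagger b\le C(1+K/\alpha^2)$ and $\Tr e^{-K/2}\le C$, with constants independent of $\alpha$.

Split any normalized two-site state into its component along the product ground state and the remainder. With $s=\av{K_x+K_y}/\alpha^2$, this gives
\[
|\av{V_e}|\le2J|\av b_0|^2+C(\sqrt s+s).
\]
For any given $w_0$ we can therefore fix $\alpha$ so large that, in every state,
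\begin{equation}
w_0|\av{V_e}|\le1+\av{K_x+K_y}/4D, \label{rel}
\end{equation}
with a factor of two to spare. At fixed $\alpha$ the operator $1+K$ dominates a multiple of $n^2$. Thus Eq.(\ref{rel}) survives if small complex changes of $\theta$ and $h$ are distributed over the $V_e$.

For a set $E$ of bonds, define
\[
z_E(w)=\Tr\exp\Big(-\sum_xK_x-\sum_{e\in E}w_eV_e\Big)\Big/\prod_x\Tr e^{-K_x},
\]
where $x$ runs over the endpoints of $E$. We use the inequality $|\Tr e^{-{\cal A}}|\le\Tr e^{-{\rm Re}\,{\cal A}}$, which extends from matrices by truncation. Together with Eq.(\ref{rel}) it gives $|z_E(w)|\le C_1^{|E|}$ for $|w_e|\le w_0$, with $C_1$ independent of $w_0$.

The polymer weight of $E$ is the value at $w=1$ of $\sum_{E'\subset E}(-1)^{|E\setminus E'|}z_E(w1_{E'})$. This analytic function vanishes whenever one $w_e$ vanishes. By the Schwarz lemma the weight is at most $(2C_1/w_0)^{|E|}$, and it factorizes over connected components. For large $w_0$ the cluster expansion therefore converges \cite{KP}. So $f_N$ is analytic and bounded, uniformly in $N$, in a complex neighbourhood of $(\theta_0,h_0)$.

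\subsubsection*{Continuation to zero source}

Expand $f_N(\theta,h)$ in Chebyshev polynomials of $\theta$ on a small real cube around $\theta_0$. The coefficients $c_{\bf k}(h)$ are analytic in $\Omega$ and uniformly bounded on its compact subsets. On a small disc around $h_0$, the joint analyticity gives $|c_{\bf k}(h)|\le C2^{-|{\bf k}|}$ if the cube is small enough. The two-constants theorem then gives $|c_{\bf k}(0)|\le C2^{-\eta|{\bf k}|}$, with a harmonic measure $\eta>0$ independent of $N$ and ${\bf k}$.

Thus $f_N(\theta,0)$ extends analytically and boundedly to a fixed complex neighbourhood of $\theta_0$. The pressure has a thermodynamic limit for real $\theta$, and by Vitali's theorem this limit is analytic and the derivatives converge. Since $\av{n_0}=\partial_\mu f$ and $\av{n_0(n_0-1)}=-2\partial_Uf$, we obtain the third result.

\medskip\noindent
\emph{For $10\le L\le\infty$, the pressure, $n_L$ and $g^{(2)}_L$ are real analytic functions of $(J,U,\mu)$, and hence of temperature, at every point where $\xi_L<\infty$.}

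\medskip
A kink of $g^{(2)}$, like the one on the thick-slab isotherm of \cite{AM}, therefore requires an infinite one-particle correlation length. By Eq.(\ref{main}), the slab has no singularity of any order as long as $\xi_\infty<L/(C\ln L)$.

\section{Summary}

For the lattice Bose gas with contact repulsion, the decimation identity of the ideal gas survives as an inequality at all couplings. Combined with a reverse inequality for joined world lines, it determines the inverse correlation length from a single finite cube, with an error that is uniform across the transition. The slab and the bulk contain the same cubes, and Eq.(\ref{main}) follows. The density and the second order coherence factor approach their bulk values at least as fast as $e^{-L/\xi_\infty}$, up to a power of $L$. They are analytic throughout the normal phase.

These results do not determine the exponent $\nu$, nor do they prove that the slab has a Kosterlitz--Thouless transition. The constants depend on the lattice cutoff. Removing the cutoff, and the logarithm in Eq.(\ref{main}), remain open problems.

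\begin{thebibliography}{99}
\bibitem{AM} G. Alber and G. Metikas, arXiv:cond-mat/0111507.
\bibitem{Alber} G. Alber, arXiv:cond-mat/0006130.
\bibitem{BS} M. Bijlsma and H. T. C. Stoof, Phys. Rev. A {\bf 54}, 5085 (1996).
\bibitem{LBW} S. Lammers, I. Boettcher and C. Wetterich, arXiv:1603.02409.
\bibitem{DV} F. Delfino and E. Vicari, arXiv:1706.08304.
\bibitem{FB} M. E. Fisher and M. N. Barber, Phys. Rev. Lett. {\bf 28}, 1516 (1972).
\bibitem{Ueltschi} D. Ueltschi, arXiv:cond-mat/9810320.
\bibitem{TKG} X.-H. Tong, T. Kuwahara and Z. Gong, arXiv:2411.10759.
\bibitem{Simon} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980).
\bibitem{Lieb} E. H. Lieb, Commun. Math. Phys. {\bf 77}, 127 (1980).
\bibitem{Ott} S. Ott, arXiv:1905.12928.
\bibitem{DL} L. D'Alimonte and P. Lammers, arXiv:2603.28734.
\bibitem{HLRU} L. Heeney, M. Lis, K. Ryan and D. Ueltschi, arXiv:2612.37706.
\bibitem{LP} J. L. Lebowitz and O. Penrose, Commun. Math. Phys. {\bf 11}, 99 (1968).
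\bibitem{FR} J. Fr\"ohlich and P.-F. Rodriguez, arXiv:1205.6643.
\bibitem{HL} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. {\bf 25}, 190 (1972).
\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. {\bf 261}, 799 (2006).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).
\end{thebibliography}

\end{document}
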